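# Existence theorem for higher local fields in every degree

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $K$ be an $n$-dimensional local field, with successive residue fields $K=k_n,k_{n-1},\dots,k_0$, the last one finite. Kato's existence theorem [9, Theorem 1] identifies the open subgroups of finite index of the Milnor group $K_n(K)$ with the norm groups of the finite abelian extensions of $K$. Other forms of it are due to Parshin [14] and Fesenko [3]. Here we prove the corresponding theorem for every $K_q(K)$, $1\le q\le n$, in all characteristics. The words "open" and "continuous" have the meaning given to them in [9].

For a field $k$ let $H^r(k)=H^r(k,\mathbb Q/\mathbb Z(r-1))$, with the $p$-primary part in characteristic $p$ defined as in [9]. There is a product $\{\ ,\ \}\colon H^r(k)\times K_q(k)\to H^{q+r}(k)$. To a finite subgroup $W$ of $H^r(k)$ one attaches two subgroups of $K_q(k)$:
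$$N_q(W)=\sum_{W_L=0}N_{L/k}K_q(L)\ \subset\ W^\perp=\{x:\{W,x\}=0\}.$$
The sum is over the finite extensions $L/k$ which split $W$. We call $N_q(W)$ a *norm group*.

Let $k=K$ and $q+r=n+1$. Kato proved that $W\mapsto W^\perp$ is a bijection onto the set of open subgroups of finite index of $K_q(K)$, and that $N_q(W)$ is open of finite index [9, Theorems 2 and 3]. For $q=n$ the two subgroups coincide, and this gives his existence theorem.

For $q<n$ the equality $N_q(W)=W^\perp$ was known in the following cases, in all of which $W$ is cyclic.

- $n=2$ and $r=2$ (Kato [6]).
- $n=3$ and $r=2$ (Matsukawa [10, Theorem 5]).
- $W$ is generated by a symbol of prime order, over any field of characteristic $0$ (Orlov–Vishik–Voevodsky [13], Merkurjev–Suslin [11], Weibel–Zakharevich [18]).

We shall compute $N_q(W)$ for all $n$, $q$ and $W$. It can be smaller than $W^\perp$, and the difference is governed by the valuations of $K$.

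For $0\le j\le n$ let $v_j\colon K^*\to\Gamma_j\simeq\mathbb Z^{n-j}$ be the valuation with residue field $k_j$, and let $P_j$ be its group of principal units. Thus $P_0\supset\dots\supset P_n=1$, and each $\Gamma_j$ is a quotient of $\Gamma=\Gamma_0$.

**Definition 1.** Let $V$ be a $q$-dimensional subspace of $\Gamma\otimes\mathbb Q$. Let $V_j$ be its image in $\Gamma_j\otimes\mathbb Q$, and put $A_j=\{a\in K^*:v_j(a)\in V_j\}$. Let $D_j\subset K_q(K)$ be generated by the symbols $\{a_1,\dots,a_q\}$ with all $a_i\in A_j$ and, if $j\ge1$, with $a_1\in P_{j-1}$. The group of elements *supported on $V$* is
$$K_q(K)_V=D_0+D_1+\dots+D_n .$$

In the next three theorems $1\le q\le n$, $r=n+1-q$, and $V$ runs over the $q$-dimensional subspaces of $\Gamma\otimes\mathbb Q$.

**Theorem 1.**

1. *For every cyclic subgroup $W$ of $H^r(K)$ we have $N_q(W)=W^\perp$. Hence $K_q(K)/N_q(W)$ is cyclic of order $|W|$, and $W\mapsto N_q(W)$ is a bijection from the cyclic subgroups of $H^r(K)$ to the open subgroups of $K_q(K)$ with finite cyclic quotient.*
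2. *For an open subgroup $N$ of finite index of $K_q(K)$ the following are equivalent:*

   (a) *$N=N_q(W)$ for some finite subgroup $W$ of $H^r(K)$;*

   (b) *$N$ is a sum of subgroups of the form $N_{L/K}K_q(L)$;*

   (c) *$N=\sum_V\bigl(N\cap K_q(K)_V\bigr)$.*

The second part comes from a formula for the norm group.

**Theorem 2.** *For every finite subgroup $W$ of $H^r(K)$,*
$$N_q(W)=\sum_V\bigl(W^\perp\cap K_q(K)_V\bigr).$$

From it we obtain the exact range in which the existence theorem keeps its classical form.

**Theorem 3.** *For an integer $m\ge2$ the following are equivalent:*

(a) *$N_q(W)=W^\perp$ for every finite subgroup $W$ of $H^r(K)$ killed by $m$;*

(b) *every open subgroup of finite index of $K_q(K)$ containing $mK_q(K)$ is a norm group;*

(c) *$q=1$, or $q=n$, or $q=n-1$ and $m$ is prime to $|k_0^*|$.*

In particular, $W\mapsto N_1(W)$ is a bijection from the finite subgroups of $H^n(K)$ to the open subgroups of finite index of $K^*$. The proofs use Kato's theorems, so they give no new proof of the case $q=n$.

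One ingredient holds for a larger class of fields. We say that $k$ satisfies $(C_s)$ if $H^s(k)$ embeds in $\mathbb Q/\mathbb Z$ and the corestriction $H^s(L)\to H^s(k)$ is injective for every finite extension $L/k$. This condition passes to finite extensions. An $n$-dimensional local field satisfies $(C_{n+1})$.

**Theorem 4.** *Let $q,r\ge1$, let $k$ be a field satisfying $(C_{q+r})$, and let $W$ be a finite subgroup of $H^r(k)$.*

1. *Let $a\in W^\perp$ be a symbol. For every prime $\ell$ there are a finite extension $L/k$ splitting $W$, a symbol $b\in K_q(L)$ and an integer $d$ prime to $\ell$ with $N_{L/k}b=da$. Consequently $a\in N_q(W)$.*
2. *If $W$ is cyclic, then $N_q(W)=W^\perp$.*

This also settles the conjecture made in the introduction of [9]. For $q,r\ge0$, Kato's condition $(N_q^r,k)$ has two parts. First, for every finite $k'/k$ and $i>r$, every finite family of classes in $H^i(k')$, or in $H^i(k',M)$ for a discrete torsion Galois module $M$, has norm group $K_q(k')$. Second, $|k:k^p|\le p^{q+r}$ if $\operatorname{char}k=p>0$.

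**Corollary.** *For every field $k$, the condition $(N_q^r,k)$ depends only on $q+r$.*

In characteristic $0$ the Corollary can also be deduced from [11].

Section 1 derives Theorem 4 and the Corollary from Rost's norm principle. Section 2 describes $K_q(K)_V$ by residue maps, and shows that every norm of a symbol is supported on some $V$. Section 3 proves an approximate converse, and it is there that wild ramification is dealt with. Section 4 combines these results.

**Table of contents.**

1. Symbols and splitting fields.
2. Supports.
3. Approximation by norms of symbols.
4. Proofs of Theorems 1, 2 and 3.

**Notation.** A *symbol* is an element $\{a_1,\dots,a_q\}$ of a Milnor group. An integer multiple of a symbol is a symbol. For a discretely valued field $k$ we write $\operatorname{ord}$ for the normalized valuation, $\mathcal M_k$ for the maximal ideal, and $U_i(k)=1+\mathcal M_k^i$. The group $U_1K_s(k)$ is generated by the symbols with an entry in $U_1(k)$. Characters take values in $\mathbb Q/\mathbb Z$.

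## 1. Symbols and splitting fields

### 1.1. Results used

Let $s\ge1$ and let $\ell$ be a prime. Write $H^s_\ell(k)$ for the subgroup of $H^s(k)$ killed by $\ell$. Call an element of it *pure* if it has the form $\{\chi,c_1,\dots,c_{s-1}\}$ with $\chi\in H^1_\ell(k)$ and $c_i\in k^*$.

**(H1)** ([7, §3].) The group $H^s(k)$ is torsion, and each of its elements is split by a finite Galois extension. For any finite $L/k$ there is a corestriction, and $\operatorname{Cor}\{w_L,b\}=\{w,N_{L/k}b\}$ for $b\in K_*(L)$. In particular, finitely many classes of order prime to $\ell$ are split by an extension of degree prime to $\ell$, namely the fixed field of a Sylow $\ell$-subgroup.

**(H2)** If $\ell=\operatorname{char}k$, then $H^s_\ell(k)$ is generated by pure elements ([8]; see [9, 4.1 and the proof of Lemma 21]). If $k$ contains a primitive $\ell$th root of $1$, a choice of this root identifies $H^s_\ell(k)$ with $H^s(k,\mathbb Z/\ell)$ and with $K_s(k)/\ell$, and pure elements with symbols. This is the norm residue theorem [17].

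**(H3)** ([8]; see [9, Lemma 11].) Let $F$ be a complete discretely valued field with residue field $k$ and prime element $\pi$. There are injections $\iota\colon H^s(k)\to H^s(F)$, compatible with finite extensions of $F$, such that $\{\iota(w),u\}=\iota\{w,\bar u\}$ for units $u$. For $s\ge2$, the map $(w_1,w_2)\mapsto\iota(w_1)+\{\iota(w_2),\pi\}$ identifies $H^s(k)\oplus H^{s-1}(k)$ with the group of *unramified* classes, that is, those split by an unramified extension.

**(H4)** Let $k$ have characteristic $0$, and suppose that all its finite extensions have $\ell$-power degree. Let $u\in K_s(k)/\ell$ be a non-zero symbol, and let $a\in k^*$ satisfy $\{u,a\}=0$. Then $a=N_{L/k}b$ for a single finite extension $L$ splitting $u$ and some $b\in L^*$.

For $s=1$ this is classical. For $s\ge2$ it combines two theorems on a norm variety $X$ of $u$, whose residue fields all split $u$. By Voevodsky's theorem, $a$ lies in the image of the norm $\overline A_0(X,\mathcal K_1)\to k^*$ ([16, A.1 and 2.9]; see [18, Examples 0.2]). By Rost's theorem, every element of $\overline A_0(X,\mathcal K_1)$ is represented by one pair $[x,b]$, with $x$ a closed point and $b\in k(x)^*$ ([16, 1.21], [5, Theorem 0.7]).

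**(H5)** ([7, §3], [9].) Let $K$ be an $n$-dimensional local field. Then $H^s(K)=0$ for $s>n+1$. There is an isomorphism $\operatorname{inv}_K\colon H^{n+1}(K)\to\mathbb Q/\mathbb Z$, compatible with corestriction, with $\operatorname{inv}_K\{\iota(w),\pi\}=\pm\operatorname{inv}_{k_{n-1}}(w)$. For $q+r=n+1$, the map $w\mapsto\Phi_K(w)=\operatorname{inv}_K\{w,\ \}$ is an isomorphism from $H^r(K)$ to the group of continuous characters of finite order of $K_q(K)$.

### 1.2. Lifting a symbol

**Definition 2.** Fix a prime $\ell$. A *lift* of a symbol $a\in K_q(k)$ is a pair $(L,b)$, with $L/k$ finite and $b\in K_q(L)$ a symbol, such that $N_{L/k}b=da$ for some $d$ prime to $\ell$.

A lift of a lift is a lift. If $|L:k|$ is prime to $\ell$, then $(L,a)$ is a lift. Our lifts will be built one entry at a time, like the towers of [9, Definition 6].

**Proposition 1.** *Let $k$ be any field, $u\in H^s_\ell(k)$ a pure element, and $a\in K_q(k)$ a symbol, $q\ge1$. If $\{u,a\}=0$, then $a$ has a lift $(L,b)$ with $u_L=0$.*

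*Proof.* We may assume $u\ne0$. First let $q=1$.

Suppose $\operatorname{char}k=0$. Apply (H4) over the fixed field of a Sylow pro-$\ell$-subgroup of the absolute Galois group. The splitting field and the element obtained are defined over a finite subextension $k'/k$, whose degree $d$ is prime to $\ell$. Thus there are $L/k'$ and $b\in L^*$ with $u_L=0$ and $N_{L/k'}b=a$. Then $N_{L/k}b=a^d$.

If $\operatorname{char}k>0$, we pass to characteristic $0$, as Gille does for reduced norms in [4]. Choose a complete discretely valued field $F$ of characteristic $0$ with residue field $k$, and a unit $\tilde a$ above $a$. By (H3), $\iota(u)$ is pure and $\{\iota(u),\tilde a\}=0$. Hence $\tilde a^d=N_{F'/F}\beta$, where $F'$ splits $\iota(u)$ and $\ell\nmid d$. The element $\beta$ is a unit, and the residue field $L$ of $F'$ splits $u$ by (H3). If $e$ is the ramification index of $F'/F$, then $a^d=N_{L/k}(\bar\beta^e)$.

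For $q>1$ write $a=\{a',a_q\}$. The case $q=1$, applied to the pure element $\{u,a'\}$, gives a lift $(E,b_q)$ of $a_q$ with $\{u_E,a'\}=0$. Induction over $E$ gives a lift $(L,b')$ of $a'$ with $u_L=0$. By the projection formula, $(L,\{b',b_q\})$ is a lift of $a$. ∎

The next lemma is a version for abelian groups of a known fact on zero sets of multilinear forms, cf. [1].

**Lemma 1.** *Let $M_1,\dots,M_s$ be abelian groups and $\varphi$ a character of finite order of $M_1\otimes\dots\otimes M_s$. Then $\ker\varphi$ is generated by the tensors $x_1\otimes\dots\otimes x_s$ which it contains.*

*Proof.* It suffices to show that a character $\psi$ which kills these tensors is an integer multiple of $\varphi$. This is clear for $s=1$.

Let $s>1$. For $x\in M_1$ put $\varphi_x=\varphi(x\otimes\ )$ and $\psi_x=\psi(x\otimes\ )$. By induction $\psi_x\in\mathbb Z\varphi_x$. Hence $\theta(\varphi_x)=\psi_x$ defines an endomorphism of $B=\{\varphi_x:x\in M_1\}$ which maps each cyclic subgroup into itself.

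Since $B$ has finite exponent, $B=\mathbb Z\beta\oplus B'$ with the order of $\beta$ equal to the exponent. Let $\theta\beta=c\beta$. For $\beta'\in B'$ we have $\theta\beta'\in B'$ and $\theta(\beta+\beta')=c'(\beta+\beta')$ for some $c'$. Comparing components gives $c'\beta=c\beta$, and so $\theta\beta'=c'\beta'=c\beta'$. Thus $\psi=c\varphi$. ∎

*Proof of Theorem 4.* (1) By $(C_{q+r})$ and (H1), a class which annihilates $a$ also annihilates $b$, for every lift $(L,b)$ of $a$. So we may replace $(k,a,W)$ by $(L,b,W_L)$.

We use induction on the order of the $\ell$-primary part of $W$. If that part is zero, (H1) applies. Otherwise it suffices to find a lift which splits a given $w\in W$ of order $\ell$. We may assume that $\ell=\operatorname{char}k$ or $\mu_\ell\subset k$. By (H2), $w$ is the image of an element in the kernel of the character
$$H^1_\ell(k)\otimes(k^*)^{\otimes(r-1)}\longrightarrow H^r_\ell(k)\xrightarrow{\ \{\ ,a\}\ }H^{q+r}(k)\subset\mathbb Q/\mathbb Z .$$
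Lemma 1 gives $w=u_1+\dots+u_g$, with each $u_i$ pure and $\{u_i,a\}=0$. Applying Proposition 1 to $u_1,\dots,u_g$ in turn gives the required lift.

It follows that the order of $a$ in $K_q(k)/N_q(W)$ is prime to every $\ell$. Hence $a\in N_q(W)$.

(2) If $w$ generates $W$, Lemma 1 applied to $\{w,\ \}$ on $(k^*)^{\otimes q}$ shows that $W^\perp$ is generated by symbols. Now use (1). ∎

### 1.3. Proof of the Corollary

Put $s=q+r$. We show that the first part of $(N^r_q,k)$ holds if and only if $H^{s+1}(k')=0$ for all finite $k'/k$. By (H1), the vanishing of the groups $H^i_\ell(k')$ can be tested on the fields $k'$ to which (H2) applies.

Assume the first part of $(N^r_q,k)$. For such a field, $H^{s+1}_\ell(k')$ is generated by products $\{u,a\}$ with $u\in H^{r+1}(k')$ and $a\in K_q(k')=N_q(\mathbb Zu)$. These products vanish.

Conversely, assume $H^{s+1}(k')=0$ for all $k'$. By (H2) the higher groups vanish too. Call a functor $H$ on finite extensions *negligible* if every finite family in every $H(E)$ has norm group $K_q(E)$. For $i>r$ the functor $H^i$ is negligible: it is zero if $q=0$, and Theorem 4 applies if $q\ge1$. By transitivity of norms, the middle term of an exact sequence $H'\to H\to H''$ is negligible if the outer terms are.

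Now take finitely many classes in $H^i(k',M)$, $i>r$. We may assume $M$ finite. For a prime $\ell$ choose $E/k'$ of degree prime to $\ell$ such that:

- (H2) applies to $E$;
- $E$ splits the prime-to-$\ell$ components of the classes;
- over $E$, the $\ell$-primary part of $M$ is a successive extension of copies of $\mathbb Z/\ell$.

Over $E$ the functor $H^i(\ ,\mathbb Z/\ell)$ is $H^i_\ell$ or zero, so it is negligible. Therefore the norm group of our classes contains $N_{E/k'}K_q(E)\supset|E:k'|K_q(k')$. As $\ell$ is arbitrary, it equals $K_q(k')$. ∎

## 2. Supports

From now on $K$ is an $n$-dimensional local field and $1\le q\le n$. A finite extension $L/K$ is again an $n$-dimensional local field. We write $l_j$ for its residue fields and identify $\Gamma_j(L)\otimes\mathbb Q$ with $\Gamma_j\otimes\mathbb Q$. A subspace $V$ then also defines $A_j(L)$, $D_j(L)$ and $K_q(L)_V$.

For $1\le i\le n$ choose a $v_i$-unit $\pi_i$ whose residue is a prime element of $k_i$. Let
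$$\partial_j\colon K_s(K)\to K_{s-(n-j)}(k_j)$$
be the composite of the residue maps. It satisfies $\partial_jN_{L/K}=N_{l_j/k_j}\partial_j$ ([2], [7, §1.7]). Let $\mathcal I_j$ be the ideal of $K_*(K)$ generated by $P_j$.

Fix $j<n$ and elements $t_1,\dots,t_{n-j}$ whose values form a basis of $\Gamma_j$. For $J\subset\{1,\dots,n-j\}$ let $t_J$ be the symbol of the $t_i$, $i\in J$, in increasing order. Call a sum of symbols of $v_j$-units a *unit element*; in degree $0$ this means an integer. A unit element $x$ has a reduction $\bar x\in K_*(k_j)$. By multilinearity and the relation $\{t,t\}=\{t,-1\}$, every element of $K_*(K)$ can be expanded as
$$\sum_J\{x_J,t_J\},\qquad x_J\text{ unit elements.}\tag{1}$$

**Lemma 2.**

1. *For a unit element $x$, the residue $\partial_j\{x,t_J\}$ is $\pm\bar x$ if $|J|=n-j$, and $0$ otherwise.*
2. *A unit element with $\bar x=0$ lies in $\mathcal I_j$.*
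3. *The map $\partial_j$ kills $\mathcal I_j$. It also kills every symbol whose entries have values which do not span $\Gamma_j\otimes\mathbb Q$.*

*Proof.* (1) For the elements $\pi_{j+1},\dots,\pi_n$ this is the definition of $\partial_j$. In general, expand $t_J$ in terms of these. Each term involves at most $|J|$ of them. When $|J|=n-j$, the coefficient of $\{\pi_{j+1},\dots,\pi_n\}$ is the determinant of the change of basis, which is $\pm1$.

(2) Lifting units defines a ring homomorphism $K_*(k_j)\to K_*(K)/\mathcal I_j$, which sends $\bar x$ to $x$.

(3) If a symbol has an entry in $P_j$, then all $\bar x_J$ in its expansion vanish. If the values do not span, choose the $t_i$ so that $t_{n-j}$ does not occur in the expansion. ∎

**Proposition 2.** *An element $x\in K_q(K)$ is supported on $V$ if and only if it satisfies the following condition.*

(R) *$\partial_j\{x,y_1,\dots,y_s\}=0$ whenever $0\le j<n$, $s\ge0$, $y_i\in K^*$ and $V_j+\sum_i\mathbb Q\,v_j(y_i)\ne\Gamma_j\otimes\mathbb Q$.*

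*Consequently $N_{L/K}\bigl(K_q(L)_V\bigr)\subset K_q(K)_V$ for every finite extension $L/K$.*

*Proof.* A generator of $D_i$ has all its entries in $A_j$ if $j\ge i$, and has an entry in $P_j$ if $j<i$. So it satisfies (R), by Lemma 2(3).

Conversely, let $x$ satisfy (R). Let $j<n$, and assume $x\in\mathcal I_{j-1}$ if $j\ge1$. We show that $x\in D_j+\mathcal I_j$. Since $\mathcal I_{n-1}\cap K_q(K)=D_n$, applying this for $j=0,\dots,n-1$ in turn gives $x\in K_q(K)_V$.

Choose the $t_i$ so that the values of $t_1,\dots,t_h$ form a basis of $V_j\cap\Gamma_j$, and expand $x$ as in (1). If $j\ge1$, we can take each $x_J$ to be a sum of symbols with an entry in $P_{j-1}$. The terms with $J\subset\{1,\dots,h\}$ then lie in $D_j$.

Suppose $\bar x_J\ne0$ for some other $J$. Take such a $J$ maximal for inclusion, and let $J^c$ be its complement. Consider the term of index $J'$ in $\partial_j\{x,t_{J^c}\}$. It vanishes for $J'\not\supset J$, because the values do not span. It vanishes for $J'\supsetneq J$, because $x_{J'}\in\mathcal I_j$. Hence $\partial_j\{x,t_{J^c}\}=\pm\bar x_J\ne0$. This contradicts (R), since $J$ contains an index greater than $h$. So all the remaining terms lie in $\mathcal I_j$.

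The last assertion follows from (R) and the formula
$$\partial_j\{N_{L/K}b,y_1,\dots,y_s\}=N_{l_j/k_j}\partial_j\{b,y_1,\dots,y_s\}.\qquad∎$$

A symbol in $K_q(L)$ lies in $D_0(L)$ for any $V$ containing the values of its entries. Thus **every norm of a symbol is supported on some $V$**.

## 3. Approximation by norms of symbols

Call a homomorphism $\rho$ from $K_q(K)$ to a finite abelian group $Q$ *continuous* if $\psi\rho$ is continuous for every character $\psi$ of $Q$. By (H1) and (H5), $\rho_L=\rho\circ N_{L/K}$ is then continuous for every finite $L/K$. This section proves the following.

**Proposition 3.** *Let $\ell$ be a prime, $Q$ a finite abelian $\ell$-group, and $\rho\colon K_q(K)\to Q$ a continuous homomorphism. For every $x\in K_q(K)_V$ there are a finite extension $L/K$ and a symbol $b\in K_q(L)$ with $\rho(x)=\rho(N_{L/K}b)$.*

### 3.1. Norms and characters of principal units

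**Lemma 3.** *Let $k$ be a $j$-dimensional local field, $j\ge0$. Let $c\in k^*$ and $d\ge1$. There is a separable extension $E/k$ of degree $d$ with $c\in N_{E/k}E^*$. If $j\ge1$ and $d/\gcd(d,\operatorname{ord}c)\ge3$, we can also require $N_{E/k}U_1(E)=U_1(k)$.*

*Proof.* The case $j=0$ is clear. Let $j\ge1$, and put $f=\gcd(d,\operatorname{ord}c)$ and $e=d/f$. Write $c=\pi^{fg}u$, with $\pi$ a prime element and $u$ a unit. Then $\gcd(g,e)=1$.

In an unramified extension the norm is surjective on $U_1$. So induction on $j$ gives an unramified extension $F/k$ of degree $f$ and a unit $u_0\in F$ of norm $u$. Then $c=N_{F/k}(\pi^gu_0)$. If $e=1$, take $E=F$.

Let $e\ge2$. Choose integers with $\alpha g+\beta e=1$, and put $\varpi=\pi u_0^\alpha$. Let $E=F(z)$, where
$$z^e+\varpi z+\varpi=0 .$$
This is a separable Eisenstein equation. We have $N_{E/F}\bigl((-z)^gu_0^\beta\bigr)=\varpi^gu_0^{\beta e}=\pi^gu_0$, so $c$ is a norm from $E$.

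Now assume $e\ge3$. The different of $E/F$ is generated by $ez^{e-1}+\varpi$, so its exponent $\delta$ is $e-1$ or $e$. For $i\ge1$ it follows that
$$\operatorname{Tr}_{E/F}\mathcal M_E^{ei-1}=\mathcal M_F^{\lfloor(ei-1+\delta)/e\rfloor}=\mathcal M_F^i$$
(see [15, Ch. III]). Since $2(ei-1)>ei$, we have
$$N_{E/F}(1+y)\equiv1+\operatorname{Tr}_{E/F}y \mod\mathcal M_F^{i+1}\qquad(y\in\mathcal M_E^{ei-1}).$$
By successive approximation, $N_{E/F}U_1(E)=U_1(F)$. ∎

**Lemma 4.** *Let $1\le j\le n$ and $w\in H^n(K)$. Suppose that the character $\Phi_K(w)$ of $K^*$ kills $P_j$. Then the character which it induces on $k_j^*$ kills $U_i(k_j)$ for large $i$.*

*Proof.* If $j=n$, choose a finite separable extension $L$ splitting $w$. Then $\Phi_K(w)$ kills $N_{L/K}L^*$, which contains $U_i(K)$ for large $i$.

Let $j<n$, so that $n\ge2$, and put $k=k_{n-1}$. The character $\Phi_K(w)$ kills $P_{n-1}=U_1(K)$. We claim that every $w\in H^n(K)$ with this property is unramified.

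We may treat the primary components of $w$ separately. A class of order invertible in $k$ is unramified, since $n\ge2$. So let $\operatorname{char}k=p$ and let $w$ have $p$-power order. If $pw=0$, the claim is contained in [9, Lemma 22 and 5.1]. Indeed, $H^n_p(K)$ has an exhaustive increasing filtration $(T_i)$ such that $T_0$ is the unramified part and, for $i\ge1$, no element of $T_i\setminus T_{i-1}$ annihilates $U_i(K)$.

In general $pw$ is unramified, by induction on the order. By (H3) the unramified classes annihilate $U_1(K)$. They form a $p$-divisible group, since $H^s(k)$ is $p$-divisible in characteristic $p$. So $pw=pw'$ with $w'$ unramified, and the previous case applies to $w-w'$. This proves the claim.

Write $w=\iota(w_1)+\{\iota(w_2),\pi_n\}$. As $H^{n+1}(k)=0$, we get $\Phi_K(w)(u)=\pm\Phi_k(w_2)(\bar u)$ for every $v_{n-1}$-unit $u$. The lemma follows by induction on $n$. ∎

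### 3.2. Symbols in general position

In this subsection $k$ is a discretely valued field with **infinite** residue field. It need not be complete. We write $U_i=U_i(k)$.

**Lemma 5.** *Let $g\colon U_1\times k^*\to\mathbb Q/\mathbb Z$ be bimultiplicative, with $g(1-x,x)=0$ for all non-zero $x\in\mathcal M_k$. Assume that each $g(\ ,c)$ kills some $U_i$. If $g(U_1,B)=0$ for a subgroup $B$ of finite index in $k^*$, then $g=0$.*

*Proof.* Let $\bar k$ be the residue field, and let $\bar B\subset\bar k^*$ be the group of residues of the units in $B$. It has finite index. Its additive span $R$ is therefore an infinite subfield, and $\bar k$ is a finite union of lines over $R$. Hence $R=\bar k$.

Prime elements generate $k^*$, so it suffices to show that $\chi=g(\ ,\pi)$ vanishes for each prime element $\pi$. For every unit $\beta\in B$,
$$\chi(1-\pi\beta)=-g(1-\pi\beta,\beta)=0.\tag{2}$$
Suppose $\chi\ne0$, and let $i$ be maximal with $\chi(U_i)\ne0$. Then $\theta(\bar z)=\chi(1-\pi^iz)$ is a non-zero additive character of $\bar k$.

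If $i=1$, then $\theta(\bar B)=0$ by (2). If $i>1$, then $U_{i-1}/U_i$ is infinite, so $B$ contains an element $1+\pi^{i-1}\varepsilon$ with $\varepsilon$ a unit. For every unit $\beta\in B$,
$$\frac{1-\pi\beta(1+\pi^{i-1}\varepsilon)}{1-\pi\beta}\equiv1-\pi^i\beta\varepsilon \mod U_{i+1},$$
and (2) gives $\theta(\bar\varepsilon\bar B)=0$. In both cases $\theta=0$, since $R=\bar k$. This is a contradiction. ∎

For $c_1,\dots,c_q\in k^*$ and $I\subset\{1,\dots,q\}$, let $c_I$ be the symbol of the $c_i$, $i\in I$, in increasing order.

**Lemma 6.** *Let $Q$ be a finite abelian group. For each non-empty $I\subset\{1,\dots,q\}$ let $f_I\colon K_{|I|}(k)\to Q$ be a homomorphism. Assume that for each $y\in K_{|I|-1}(k)$ the map $u\mapsto f_I\{u,y\}$ kills some $U_i$. Then every element of*
$$Z=\sum_If_I\bigl(U_1K_{|I|}(k)\bigr)$$
*has the form $\sum_If_I(c_I)$ for some $c_1,\dots,c_q\in k^*$.*

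*Proof.* We use induction on $q$, the case $q=0$ being trivial. Let $Z'$ be the sum of the terms of $Z$ with $I\ne\{q\}$, so that $Z=Z'+f_{\{q\}}(U_1)$.

In the rest of the proof $I$ runs over the non-empty subsets of $\{1,\dots,q-1\}$. For $c\in k^*$ put
$$f^c_I(\xi)=f_I(\xi)+f_{I\cup\{q\}}\{\xi,c\},\qquad Z(c)=\sum_If^c_I\bigl(U_1K_{|I|}(k)\bigr)\subset Z'.$$
The family $(f_I^c)$ satisfies the hypothesis of the lemma for $q-1$. The sum in the statement equals $f_{\{q\}}(c_q)+\sum_If^{c_q}_I(c_I)$. Given $z\in Z$, it therefore suffices to find $c$ such that
$$f_{\{q\}}(c)\in z+Z'\qquad\text{and}\qquad Z(c)=Z'.$$
The first condition holds on a coset of a subgroup of finite index in $k^*$.

The second condition fails exactly on the union of the sets $X_\psi=\{c:\psi(Z(c))=0\}$, where $\psi$ runs over the characters of $Q$ with $\psi(Z')\ne0$. If $X_\psi$ is non-empty, it is a coset of the group
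$$B_\psi=\bigl\{c:\ \psi f_{I\cup\{q\}}\{U_1K_{|I|}(k),c\}=0\ \text{for all }I\bigr\}.$$
In that case $B_\psi$ has infinite index. For otherwise Lemma 5, applied to the maps $(u,c)\mapsto\psi f_{I\cup\{q\}}\{u,y,c\}$, shows that each $\psi f_{I\cup\{q\}}$ kills $U_1K_{|I|+1}(k)$. As $X_\psi\neq\emptyset$, each $\psi f_I$ then kills $U_1K_{|I|}(k)$. This gives $\psi(Z')=0$, which was excluded.

By Neumann's lemma [12], finitely many cosets of subgroups of infinite index cannot cover a group. So they cannot cover a coset of a subgroup of finite index, and the required $c$ exists. ∎

### 3.3. Proof of Proposition 3

Let $m$ be a power of $\ell$ which kills $Q$. Put $G_j(L)=D_{j+1}(L)+\dots+D_n(L)$. We prove the following by induction on $j$.

$(*_j)$ There are a finite extension $L/K$, a symbol $b$ with entries in $A_j(L)$, and $y\in G_j(L)$, such that $\rho(x)=\rho_L(b+y)$.

Since $G_n=0$, the statement $(*_n)$ is the proposition.

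Call $L/K$ *$j$-unramified* if $l_j/k_j$ is separable of degree $|L:K|$. Every finite separable extension of $k_j$ comes from such an $L$. If $L/K$ is $j$-unramified, then $l_i/k_i$ is unramified for all $i>j$. As $P_{i-1}/P_i=U_1(k_i)$, the norm $P_i(L)\to P_i(K)$ is surjective for $i\ge j$. The projection formula then gives
$$G_j(K)\subset N_{L/K}G_j(L).\tag{3}$$

***Step 1.*** We prove $(*_0)$. Choose $t_1,\dots,t_q$ whose values form a basis of $V\cap\Gamma$. Since $K_2(k_0)=0$, a symbol with entries in $A_0$, two of which are $v_0$-units, lies in $D_1$. Hence $x$ is congruent modulo $G_0(K)$ to
$$d\{t_1,\dots,t_q\}+\sum_i\{t_1,\dots,t_{i-1},u_i,t_{i+1},\dots,t_q\},\tag{4}$$
with $d\in\mathbb Z$ and $v_0$-units $u_i$. Adding a multiple of $m$ to $d$ does not change $\rho(x)$, so we may assume $d>0$.

Let $L/K$ be $0$-unramified of degree $d$, and write $u_i=N_{L/K}c_i$ with $v_0$-units $c_i$. Then (4) is the norm of
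$$\{t_1,\dots,t_q\}+\sum_i\{t_1,\dots,t_{i-1},c_i,t_{i+1},\dots,t_q\},$$
which is congruent to $\{c_1t_1,\dots,c_qt_q\}$ modulo $D_1(L)$. Together with (3), this proves $(*_0)$.

Now let $j\ge1$ and assume $(*_{j-1})$. Replacing $(K,\rho,x)$ by $(L,\rho_L,b+y)$, we may suppose that
$$x=a+z+y,\qquad a=\{a_1,\dots,a_q\},\quad a_i\in A_j,\quad z\in D_j,\quad y\in G_j .$$

***Step 2.*** We reduce to the case where the $v_j(a_i)$ generate $V_j\cap\Gamma_j$. This lattice has rank $h\le q$.

Replacing $a_i$ by $a_i(-a_{i'})^{\pm1}$, for $i'\ne i$, does not change $a$. On the values, these operations generate $SL_q(\mathbb Z)$. By the elementary divisor theorem we may therefore assume
$$a_i=c_it_i^{d_i}\qquad(1\le i\le h),$$
where the $c_i$ are $v_j$-units and the $v_j(t_i)$ form a basis of $V_j\cap\Gamma_j$. If $h=0$ there is nothing to do.

Choose an odd prime $\lambda\ne\ell$. Multiplying $a_1$ by the $m$th power of an element of $A_j$ does not change $\rho(x)$. So we may assume that $d_1$ is a positive multiple of $\lambda$, and that the residue $\bar c_1\in k_j$ has $\operatorname{ord}\bar c_1$ prime to $\lambda$. Then $d_1/\gcd(d_1,\operatorname{ord}\bar c_1)\ge3$.

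Apply Lemma 3 to $(k_j,\bar c_1,d_1)$, and let $L/K$ be the corresponding $j$-unramified extension. Then $c_1=N_{L/K}c'$ for a $v_j$-unit $c'$, and the norm $P_{j-1}(L)\to P_{j-1}(K)$ is surjective. Consequently
$$a=N_{L/K}\{c't_1,a_2,\dots,a_q\},\qquad z\in N_{L/K}D_j(L),\qquad y\in N_{L/K}G_j(L).$$
Replacing $K$ by $L$ leaves $\Gamma_j$ unchanged and achieves $d_1=1$. We repeat this for $i=2,\dots,h$.

***Step 3.*** Now $A_j$ is generated by the $a_i$ and the $v_j$-units. We absorb $z$ into $a$ by multiplying the $a_i$ by units.

Let $E$ run over the $0$-unramified extensions of $K$ of degree prime to $\ell$, and let $K'$ be their union. The maps $|E:K|^{-1}\rho_E$ are compatible. They define a homomorphism $\rho'\colon K_q(K')\to Q$ extending $\rho$. The residue field $k'$ of $K'$ for $v_j$ is a union of unramified extensions of $k_j$. It is discretely valued and has infinite residue field, even when $j=1$.

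Let $Q'$ be the quotient of $Q$ by the union of the groups $\rho'(G_j(E))$. The image in $Q'$ of a symbol with entries in $A_j(E)$ depends only on the entries modulo $P_j(E)$.

For a non-empty $I\subset\{1,\dots,q\}$ define $f_I\colon K_{|I|}(k')\to Q'$ as follows. Given $c_i\in k'^*$ for $i\in I$, replace each entry $a_i$ of $a$ with $i\in I$ by a unit $\tilde c_i$ above $c_i$, and apply $\rho'$. The result in $Q'$ is independent of the $\tilde c_i$ and multilinear. It satisfies the Steinberg relation, since $1-\tilde c$ lies above $1-c$.

We check the hypothesis of Lemma 6. Let $\psi$ be a character of $Q'$, let $y_2,\dots,y_q\in A_j(E)$, and put $\chi(u)=\psi\rho'\{u,y_2,\dots,y_q\}$. On $E^*$ this character has the form $\Phi_E(w)$ with $w\in H^n(E)$, and it kills $P_j(E)$. By Lemma 4 there is an $i$ such that $\chi$ kills the units of $E$ whose residues lie in $U_i$. If $E'\supset E$ is another of our extensions and $u\in E'^*$, then
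$$\chi(u)=|E':E|^{-1}\chi(N_{E'/E}u).$$
Unramified norms preserve $U_i$, so the same $i$ works over $K'$. Since $Q'$ has finitely many characters, the hypothesis holds.

Expand a generator of $D_j$ in terms of the $a_i$ and units, removing repeated entries by $\{a_i,a_i\}=\{a_i,-1\}$. Each term keeps its entry from $P_{j-1}$. So its image in $Q'$ lies in $f_I(U_1K_{|I|}(k'))$, where $I$ is the set of $i$ such that $a_i$ does not occur in the term. Thus the image of $z$ lies in the group $Z$ of Lemma 6.

That lemma gives $c_1,\dots,c_q\in k'^*$ such that $b=\{a_1\tilde c_1,\dots,a_q\tilde c_q\}$ satisfies
$$\rho'(b)=\rho(a)+\sum_If_I(c_I)=\rho(a)+\rho(z)\quad\text{in }Q'.$$
For $E$ large, $b$ has its entries in $A_j(E)$, and $\rho(x)=\rho'(b+y')$ for some $y'\in G_j(E)$. If $e$ is an integer inverse to $|E:K|$ modulo $m$, then $\rho(x)=\rho_E(eb+ey')$. This is $(*_j)$. ∎

## 4. Proofs of Theorems 1, 2 and 3

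### 4.1. The norm groups

*Proof of Theorem 2.* The group $N_q(W)$ is generated by norms of symbols from splitting fields of $W$. These lie in $W^\perp$, and each is supported on some $V$ by Proposition 2.

Conversely, let $x\in W^\perp\cap K_q(K)_V$ and let $\ell$ be a prime. By [9, Theorem 3], $N_q(W)$ is open of finite index. Apply Proposition 3 to the projection of $K_q(K)$ onto the $\ell$-primary part of $K_q(K)/N_q(W)$. We obtain a finite extension $L$, a symbol $b\in K_q(L)$ and an integer $d$ prime to $\ell$ with
$$N_{L/K}(db)\equiv dx \mod N_q(W).$$
Hence $N_{L/K}(db)\in W^\perp$. Since corestriction is injective on $H^{n+1}(L)$, the symbol $db$ annihilates $W_L$. By Theorem 4 it lies in $N_q(W_L)$. Taking norms gives $dx\in N_q(W)$. As $\ell$ is arbitrary, $x\in N_q(W)$. ∎

*Proof of Theorem 1.* Part (1) follows from Theorem 4(2) and (H5). In part (2), (a) implies (b) by definition, and (b) implies (c) by Proposition 2. If (c) holds, write $N=W^\perp$ with $W$ finite, using (H5). Then $N=N_q(W)$ by Theorem 2. ∎

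### 4.2. Proof of Theorem 3

Let $\tau\colon K_q(K)\to\bigwedge^q\Gamma$ be the surjection which sends $\{a_1,\dots,a_q\}$ to $v_0(a_1)\wedge\dots\wedge v_0(a_q)$. By the expansion (1), its kernel is generated by the symbols which have a $v_0$-unit as an entry. Put $e_i=v_0(\pi_i)$.

That (a) implies (b) follows from (H5).

**(c) implies (a).** For a symbol $a$, the symbol $ma$ lies in $W^\perp$. So $mK_q(K)\subset N_q(W)$ by Theorem 4. By Theorem 2 it now suffices to show that every $x\in K_q(K)$ lies in $K_q(K)_V+mK_q(K)$ for some $V$. For $q=1$ take $V$ containing $v_0(x)$. For $q=n$ take $V=\Gamma\otimes\mathbb Q$.

Let $q=n-1$, with $m$ prime to $|k_0^*|$. After adding a multiple of $m\{\pi_2,\dots,\pi_n\}$ to $x$, we may assume that $\tau(x)$ has non-zero image in $\bigwedge^{n-1}\Gamma_1$. Every element of $\bigwedge^{n-1}\Gamma$ is decomposable, so $\tau(x)=\tau(a)$ for a symbol $a$. Let $V$ be spanned by the values of the entries of $a$. Then $a\in D_0$ and $V_1=\Gamma_1\otimes\mathbb Q$, so that $A_1=K^*$. Every $v_0$-unit lies in $P_0K^{*m}$. Therefore
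$$x-a\in\ker\tau\subset D_1+mK_q(K).$$

**(b) implies (c).** Suppose that (c) fails. For a prime $\ell$ let $\bar\tau$ be the reduction of $\tau$ modulo $\ell$. It kills $D_j$ for $j\ge1$. Hence $\bar\tau(K_q(K)_V)$ is the line $\bigwedge^q\bar V$, where $\bar V$ is the image of $V\cap\Gamma$ in $\Gamma/\ell$. There are two cases.

*Case 1: $2\le q\le n-2$.* Let $\ell$ divide $m$. Let $\chi\in H^1(K)$ be a character of order $\ell$ which comes from $k_0$. Up to non-zero scalars, the coordinates of $\bar\tau$ are the characters $\Phi_K\{\chi,\pi_{i_1},\dots,\pi_{i_{n-q}}\}$. So $\ker\bar\tau$ is open. Put
$$\xi=(e_1\wedge e_2+e_3\wedge e_4)\wedge e_5\wedge\dots\wedge e_{q+2},\qquad N=\bar\tau^{-1}(\mathbb F_\ell\,\xi).$$
The vectors $e\in\Gamma/\ell$ with $e\wedge\xi=0$ form a space of dimension $q-2$, so $\xi$ is not decomposable. Hence $N\cap K_q(K)_V\subset\ker\bar\tau\subsetneq N$ for every $V$. By Theorem 1, $N$ is not a norm group.

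*Case 2: $q=n-1\ge2$, and a prime $\ell$ divides both $m$ and $|k_0^*|$.* By induction on $n$, the space $K_s(K)/\ell$ has dimension $\binom{n+1}{s}$. So $H^r_\ell(K)\simeq K_r(K)/\ell$ and $K_q(K)/\ell$ have the same finite order, and $\ell K_q(K)$ is open by (H5).

Let $g$ be a $v_0$-unit whose residue generates $k_0^*$. Put
$$x=\{\pi_2,\dots,\pi_n\}+\{g,\pi_1,\pi_4,\dots,\pi_n\},\qquad N=\mathbb Zx+\ell K_q(K).$$
If $N$ were a norm group, Theorem 1 would give a subspace $V$ and an element $x'\in K_q(K)_V$ with $x'\equiv x$ modulo $\ell K_q(K)$. Then $\bar\tau(x')=e_2\wedge\dots\wedge e_n$, so $\bar V$ is spanned by $e_2,\dots,e_n$. Thus, up to an $\ell$th power, every element of $A_0$ has its value in $\mathbb Ze_2+\dots+\mathbb Ze_n$. Lemma 2(3) gives
$$\partial_0\{x',\pi_2,\pi_3\}\in k_0^{*\ell}.$$
But $\partial_0\{x,\pi_2,\pi_3\}=\bar g^{\pm1}$, which is not an $\ell$th power. So $N$ is not a norm group.

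In both cases $N$ is open of finite index and contains $mK_q(K)$. Hence (b) fails. ∎
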